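\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bA}{\bar A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}

\title[Blow-up for 3D micropolar equations]{Finite time blow-up for the initial-boundary value problem of 3D micropolar equations with degenerate angular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
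\keywords{Initial-boundary value problem, 3D micropolar equations, partial viscosity, finite time blow-up}
\thanks{{\em 2020 Mathematics Subject Classification.} 35Q35, 35B44, 76D03.}

\begin{document}

\begin{abstract}
We show that strong solutions of the unforced 3D micropolar equations can blow up in finite time when the Laplacian is absent from the micro-rotation equation and the gradient-divergence term is kept. The velocity equation has full viscosity, the domain is smooth and bounded, and the wall is a slip wall. The micro-rotation and the vorticity become unbounded, while the velocity stays H\"older continuous. The proof reduces the dynamics near a circle on the wall to four equations along wall particles.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the formation of singularities in micropolar fluids. In Eringen's model \cite{Er,Lu}, the velocity $\bu$, the pressure $\pi$ and the micro-rotation $\bw$ obey
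\begin{equation}\label{sys}
\left\{\begin{array}{l}
\bu_t-(\nu+\kappa)\Delta\bu+\bu\cdot\nabla\bu+\nabla\pi=2\kappa\nabla\times\bw,\\
\bw_t-\gamma\Delta\bw+4\kappa\bw-\mu\nabla\nabla\cdot\bw+\bu\cdot\nabla\bw=2\kappa\nabla\times\bu,\\
\nabla\cdot\bu=0 .
\end{array}\right.
\end{equation}
For planar flows the term with $\mu$ vanishes, and much of the remaining viscosity can be dispensed with. Dong and Zhang \cite{DZ} proved global regularity in $\mathbb R^2$ for $\gamma=0$, and Dong, Li and Wu \cite{DLW} did so without velocity dissipation. Liu and Wang \cite{LW} treated the case $\gamma=0$ in a bounded planar domain. They recall that in three dimensions it is not known whether strong solutions stay regular or become singular.

In three dimensions, Zhao \cite{Zh} recently obtained small global solutions in a strip for $\gamma=\mu=0$. For the Navier--Stokes equations, which correspond to $\kappa=0$, blow-up with a smooth force was announced by OpenAI. A simplified proof is given by Lei and Ren \cite{LR}, who also report an announcement of unforced blow-up by Alp\"oge and Buckmaster. These results do not cover $\kappa>0$, and the velocity in them is unbounded. We know of no earlier singular solution of \eqref{sys} with $\kappa>0$, either unforced or with a smooth force.

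We consider \eqref{sys} with
\begin{equation}\label{par}
\nu\ge0,\qquad \kappa>0,\qquad \mu>0,\qquad \gamma=0 .
\end{equation}
Its planar reduction is exactly the system of \cite{DZ,LW}. We impose the slip conditions
\begin{equation}\label{bc}
\bu\cdot\bn=0,\qquad \big((\nu+\kappa)\nabla\times\bu-2\kappa\bw\big)\times\bn=0,\qquad \nabla\cdot\bw=0\qquad\text{on }\p\Omega .
\end{equation}
The wall then does no work, and
\begin{equation}\label{energy}
\frac12\frac d{dt}\|(\bu,\bw)\|_{L^2}^2+\nu\|\nabla\times\bu\|_{L^2}^2+\kappa\|\nabla\times\bu-2\bw\|_{L^2}^2+\mu\|\nabla\cdot\bw\|_{L^2}^2=0 .
\end{equation}

The domain is a solid torus. Let $(\rho,\theta,z)$ be cylindrical coordinates and put $x=(x_1,x_2)=(\rho-1,z)$. Let $G\Subset\{\rho>0\}$ be a smooth simply connected planar domain, symmetric in $x_2$, which coincides with $\{x_1>0\}$ in the disc $\{|x|<5\}$. We obtain $\Omega$ by rotating $G$ about the $z$-axis, and we denote by $\Sigma\subset\p\Omega$ the circle $x=0$. Set
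\[
d=\nabla\cdot\bw,\qquad \bZ=(\nu+\kappa)\nabla\times\bu-2\kappa\bw .
\]
For $p>2$, a \emph{strong solution} on $[0,T]$ is an axisymmetric solution such that
\[
\bu\in C([0,T];W^{2,p}),\qquad \bw\in C([0,T];W^{1,p}),\qquad d,\bZ\in L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p).
\]
Since $\Omega$ avoids the axis, $\nabla\bu$ and $\bw$ are then H\"older continuous.

\begin{theorem}\label{T1}
Assume \eqref{par}. For every sufficiently small $\alpha>0$, every $p\in(2,\frac2{1-\alpha})$ and every $T>0$ there are axisymmetric data
\[
\bu_0\in W^{2,p}(\Omega)\cap C^{1,\alpha}(\overline\Omega),\qquad \bw_0\in W^{1,p}(\Omega)\cap C^{\alpha}(\overline\Omega),
\]
smooth on $\overline\Omega\setminus\Sigma$, with the following property. The problem \eqref{sys}, \eqref{bc} has a unique maximal strong solution with these data, its lifespan $T^*$ lies in $(0,T)$, and
\[
\limsup_{t\uparrow T^*}\|\bw(t)\|_{L^\infty}=\limsup_{t\uparrow T^*}\|\nabla\times\bu(t)\|_{L^\infty}=\infty,
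\qquad \sup_{t<T^*}\|\bu(t)\|_{W^{1,32}}<\infty .
\]
\end{theorem}

In particular the velocity is bounded in $C^{1/2}$ up to the singular time. Hence the regularity criteria of Serrin type, which hold for $\gamma>0$ (see \cite{Yu}), fail here. The theorem says nothing about $\gamma>0$, about $\mu=0$, or about no-slip walls, and our data are not $C^\infty$ on $\Sigma$.

We now explain the mechanism. The quantities $d$ and $\bZ$ solve heat equations and stay H\"older continuous. At small scales, therefore, $\bw$ is a multiple of the vorticity, and $\mu\nabla d$ acts as a pressure that keeps $\bw$ solenoidal. Near $\Sigma$ the meridian flow is hyperbolic, $u\approx A\,(x_1,-x_2)$. Let $a$ and $b$ be the suitably normalized azimuthal and normal components of $\bw$ on the wall, and let $n$ be the derivative of the axial component with respect to $\log x_2$. With $s=\log(1/x_2)$, we show that along wall particles
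\begin{equation}\label{model}
s'=A\approx\frac2\pi\int^s a\,ds,\qquad a'\approx\Gamma b,\qquad b'\approx2An,\qquad n'\approx-\frac2\pi an ,
\end{equation}
where $\Gamma$ is the swirl velocity on $\Sigma$. The second relation comes from the curvature of the wall, and the third from the pressure $\mu\nabla d$. Thus the strain amplifies $b$ on particles closer to $\Sigma$. By the time stretching has depleted $n$, these particles carry enough $b$ to make the strain grow much faster than before. The process repeats on summable time intervals.

Two observations allow us to justify \eqref{model} up to the singular time. First, the Riesz transform of a solenoidal field transported with pressure by a linear flow is a transported scalar. This shows that normal derivatives relax at the rate $A$ to an explicit profile. Second, the flow stretches the variable $s$, so high powers of $x\cdot\nabla$ are damped and the solution varies slowly in $s$.

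Several ideas are borrowed. The quantity $\bZ$ is that of \cite{DZ}, and the auxiliary field in Lemma \ref{local} follows \cite{LW}. The hyperbolic flow at a wall and the formula for $A$ are due to Kiselev and \v Sver\'ak \cite{KS}. The geometry is that of Luo and Hou \cite{LH}, with a different parity of the swirl. Small H\"older exponents were used to simplify the Biot--Savart law in \cite{EJ,El,CH}. Blow-up for model equations in which only the hyperbolic part of that law is kept was proved in \cite{HORY,KT}. For conormal estimates with one normal derivative see \cite{MR}.

Section \ref{prel} contains the local theory and three linear lemmas. Section \ref{apriori} proves the {\it a priori} estimates behind \eqref{model}, and Section \ref{proof} deduces Theorem \ref{T1}.

\section{Preliminaries}\label{prel}

All constants may depend on $\nu,\kappa,\mu,G$. Axisymmetric fields are regarded as functions on $G$. We write
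\[
r=|x|,\quad X_i=x_i\p_i,\quad X^j=X_1^{j_1}X_2^{j_2},\quad S=X_1+X_2,\quad \nabla^\perp=(\p_2,-\p_1).
\]
On the quadrant $Q=\{x_1\ge0,\ x_2>0\}$ we put $\vp=\vp_x=x_2/r$ and $\ell=\log(1/\vp)$. The \emph{wall} is $\{x_1=0\}$ and the \emph{cone} is $\{x_2\le x_1\}$. With $B(x)=\{y\in Q:|y-x|\le x_2/2\}$, we use the local norm
\[
\|f\|_x=|f(x)|+\sup_{y\in B(x)}|f(x)-f(y)|\,\big(x_2/|x-y|\big)^{1/4}.
\]

Let $k_0=2\kappa/(\nu+\kappa)$ and $\lambda=2\nu k_0$. The momentum equation reads $\bu_t+\bu\cdot\nabla\bu+\nabla\pi=-\nabla\times\bZ$, and $\nabla\cdot\bZ=-2\kappa d$. Hence
\begin{equation}\label{wdZ}
\left\{\begin{array}{l}
\bw_t+\bu\cdot\nabla\bw+\lambda\bw=\mu\nabla d+k_0\bZ,\\
d_t-\mu\Delta d+4\kappa d=-\nabla\cdot(\bw\cdot\nabla\bu+d\,\bu),\\
\bZ_t-(\nu+\kappa)\Delta\bZ=-(\nu+\kappa)\nabla\times(\bu\cdot\nabla\bu)\\
\hspace{8em}+\,2\kappa\big(\bu\cdot\nabla\bw+(\nu+\kappa-\mu)\nabla d+\lambda\bw-k_0\bZ\big),
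\end{array}\right.
\end{equation}
with $d=0$, $\bZ\times\bn=0$ and $\nabla\cdot\bZ=0$ on the boundary. In a frame adapted to $\p G$, the last two equations are scalar heat equations with Dirichlet or Robin conditions, coupled at lower order. We use the following known estimates for such problems with zero initial data \cite{LSU,DK,DG}.
\begin{itemize}
\item The source controls $v_t$ and $\nabla^2v$ in $L^p_{t,x}$ for $1<p<\infty$, also with a Muckenhoupt $A_p$ weight in $x$.
\item If the source is $\nabla\cdot F+f$, then $(F,f)\in L^{16}_{t,x}$ controls $\nabla v$ in $L^{16}_{t,x}$ and $v$ in $C^{3/4,3/8}_{x,t}$.
\end{itemize}
Both apply to \eqref{wdZ}. Its sources are in divergence form, and when expanded they contain only first derivatives of $\bu,\bw,d,\bZ$. The velocity is estimated from $(\nu+\kappa)\nabla\times\bu=2\kappa\bw+\bZ$ and \eqref{energy} by the elliptic $L^p$ and Schauder estimates \cite{GT}.

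Below, $\cT$ denotes a product of smooth vector fields tangent to $\p G$. Commuting $\cT$ with the equations and the boundary conditions produces only terms with fewer such fields. So these estimates extend to $\cT\bu,\cT d,\cT\bZ$ by induction.

\begin{lemma}\label{local}
Let $p>2$ and let $(\bu_0,\bw_0)\in W^{2,p}\times W^{1,p}$ be axisymmetric, with $\bu_0$ solenoidal and tangent to $\p\Omega$, and with $d=\bZ=0$ at $t=0$.

{\rm(i)} There is a unique maximal strong solution, defined on an interval $[0,T^*)$.

{\rm(ii)} If $T^*<\infty$ and $\bZ$ is bounded in $C^{1/2}$ on $[0,T^*)$, then $\bw$ is unbounded.

{\rm(iii)} Suppose that $|\nabla^i\bw_0|\le C_ir^{\alpha-i}$ for all $i$, where $1-2/p<\alpha<1/4$. Then for all $j$ and all $T<T^*$, the fields $r^{-\alpha}X^j(\bw-\bw|_{x=0})$ and $r^{1-\alpha}\p_1X^j\bw$ are bounded and continuous on $[0,T]$ in the norm $\sup_{r\le4}\|\cdot\|_x$.
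\end{lemma}

\begin{proof}
(i) Let $\mathcal B\bw$ be the solenoidal tangent field, orthogonal to $e_\theta/\rho$, whose curl is $k_0(\bw-\nabla\Delta_D^{-1}d)$. Here $\Delta_D$ is the Dirichlet Laplacian. Then $\mathbf g=\bu-\mathcal B\bw$ solves the Stokes system with force $-\bu\cdot\nabla\bu-\mathcal B\bw_t$ and with $\mathbf g\cdot\bn=0$, $(\nabla\times\mathbf g)\times\bn=0$. Its curl solves a heat equation with the boundary conditions of $\bZ$.

Given a velocity in $C_tW^{2,p}$, solve the linear transport--heat system for $(\bw,d)$. The difference $\nabla\cdot\bw-d$ solves a homogeneous transport equation and vanishes. Then solve for $\mathbf g$. By the first estimate above and $W^{1,p}(G)\subset L^\infty$, this iteration preserves a ball of the solution class for a short time. It contracts in the energy norm, because
\[
\int|\mathbf U||\nabla\bw||\mathbf W|\ls\|\nabla\bw\|_{L^p}\|\mathbf U\|_{H^1}\|\mathbf W\|_{L^2}
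\]
for axisymmetric $\mathbf U,\mathbf W$. The same inequality gives uniqueness. The construction can be restarted from any later time.

(ii) Let $M\ge1$ bound $|\nabla\bu|+|\bw|$ on $[t_0,t_0+\tau]$. By \eqref{wdZ}, the quantity
\[
1+\|\bw\|_{W^{1,p}}+M^{1/p-1}\|(d,\bZ)\|_{W^{2-2/p,p}}
\]
grows at most by a fixed factor on each interval of length $c/M$. So the solution norm $N$ on $[t_0,t_0+\tau]$ is at most $CMe^{CM\tau}$ times its value at $t_0$. If $\bw$ is bounded, the logarithmic elliptic estimate allows us to take $M\ls\log(e+N)$. This bounds $N$ for a fixed small $\tau$, and the solution continues past $T^*$.

(iii) Work on $[0,T]$, where $\nabla\bu$ is bounded, and take $\cT$ with factors vanishing at $0$. Then $\cT\bw_0\in W^{1,p}$. The equations for $\nabla\cT\bw,\cT d,\cT\bZ$ are linear in the terms of highest order. By induction, applied to the iterates in (i), we get $\cT\bw\in L^\infty_tW^{1,p}$, and hence all $\cT\nabla\bu$ are bounded.

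Now repeat this linear estimate in $L^{16}$ with the weights $r^{14-16\alpha}\min(r/\tau,\tau/r)^\alpha$, $0<\tau<5$. They lie in $A_{16}$ uniformly in $\tau$. Morrey's inequality on the annulus $r\simeq\tau$ gives the first bound, even with H\"older exponent $1/2$.

In the cone the second bound follows from $\p_1=X_1/x_1$. Near the wall we have $\p_2=X_2/x_2$, and $\p_1\bw$ is a combination of $\p_2\bw$, $\bw$, $d$ and $\nabla\times\bw$. The curl of the first equation in \eqref{wdZ} does not contain $d$. So the fields $X^j\nabla\times\bw$ solve a linear transport system with H\"older coefficients and sources, and integration along trajectories gives the second bound. Continuity in time follows from \eqref{wdZ} by interpolation.
\end{proof}

The next lemma controls the solution away from $\Sigma$ for a short time, whatever happens close to $\Sigma$.

\begin{lemma}\label{outer}
Fix $m$ and $r_1\in(0,1)$. Consider a family of data as in Lemma \ref{local}{\rm(iii)} with bounded energy. Assume that each $X^j\bw_0$ is uniformly bounded, and that $\bw_0$ is uniformly smooth on compact subsets of $\overline G\setminus\{0\}$. Suppose that $t\le T_0$ and that, up to time $t$,
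\begin{equation}\tag{H0}
\sum_{|j|\le m}\|X^j\bw\|_{L^{32}(r\le r_1)}\le1 .
\end{equation}
Then $\bu$ is bounded in $W^{1,32}$ for small $T_0$. Moreover, as $T_0\to0$, uniformly over the family,
\begin{gather*}
\cT(\bw-\bw_0)\to0\ \text{ in }C^{1,1/4}(r\ge r_1^2/2)\text{ for each }\cT,\qquad \bu-\bu_0\to0\ \text{ in }L^\infty,\\
X^jd,\ X^j\bZ\to0\ \text{ in }C^{1/2}(r\le4)\text{ for }|j|\le m .
\end{gather*}
\end{lemma}

\begin{proof}
In this proof $p=16$. Let $\chi=(r-r_1^2/8-Mt)_+$ and $N=\|\chi^2\nabla\bw\|_{L^p}$. Assume for the moment that $N\le N(0)+1$ and $|d|+|\bZ|\le1$. Then $\bw$ is bounded in $L^{32}(G)$ and $\bu$ in $W^{1,32}$. We fix $M\ge1+\sup|\bu|$, so that $\chi$ decreases at least at unit rate along trajectories where it is positive.

The divergence form estimate gives $\int_0^t\|\nabla(d,\bZ)\|_{L^p}^p\ls t$, and it makes $d,\bZ$ small in $C^{1/2}$. Morrey's and Schauder's estimates on discs of radius $c\chi^2$ give $|\bw|+|\nabla\bu|\ls\chi^{-1/4}$. Differentiating the equation for $\bw$ and using Young's inequality, we obtain
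\[
\frac d{dt}N^p+\int\chi^{2p-1}|\nabla\bw|^p\ls1+\|\nabla(d,\bZ)\|_{L^p}^p+\int\chi^{3p-1}|\nabla^2d|^p .
\]
The function $\chi^{3-1/p}d$ solves a Dirichlet heat equation whose source is bounded by $C(1+\chi^2|\nabla\bw|+|\nabla d|)$. So the time integral of the right side is $O(t)$. This improves both provisional assumptions.

The same argument bounds $\chi^2\nabla\cT\bw$, by induction on the order of $\cT$. At each step we move the zero set of $\chi$ slightly outwards, so that the terms of lower order are already bounded. The normal derivative is bounded in $C^{1/2}$ through the equation for $\nabla\times\bw$, as in Lemma \ref{local}(iii). Since $\bw_t$ and $\bu_t$ are bounded in $L^p_{t,x}$, interpolation gives the first two limits. Finally, the $X^j\bw$ with $|j|\le m$ are now bounded in $L^{32}(r\le5)$. The divergence form estimate then gives the last limit, by induction on $|j|$.
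\end{proof}

Write $\langle x,y\rangle=\max(|x|/|y|,|y|/|x|)^{1/10}$. A positive function $V$ on $Q$ is \emph{admissible} if
\[
V(y)\le CV(x)\,\langle x,y\rangle\max\big\{(\vp_x/\vp_y)^{1/100},(\vp_x/\vp_y)^{1/10}\big\}.
\]
Extend $V$ evenly to $\mathbb R^2$. For $x_2\le\tau\le r/2$, its mean over the disc of radius $\tau$ about $x$ is $O(V(x)(x_2/\tau)^{1/100})$. Consequently
\begin{equation}\label{far}
\int_{|y-x|\ge x_2/4}\frac{V(y)}{|y|\,|x-y|^2}\,dy\ls\frac{V(x)}{|x|}.
\end{equation}

\begin{lemma}\label{dir}
Let $V$ be admissible and let $-\Delta\psi=f$ in $Q$, with $\psi=0$ on both axes and $\psi=O(r^{3/2})$ at infinity. Let $j$ range over $|j|\le k$.

{\rm(i)} If $r\|X^jf\|_x\le V$, then $r\|X^j\nabla^2\psi\|_x+\|X^j\nabla\psi\|_x\le C_kV$.

{\rm(ii)} Suppose that $f$ has bounded support and $\|X^jf\|_x\le V$. For $r_0>0$ put
\[
\tilde\psi=\psi-M(r_0)x_1x_2,\qquad M(r_0)=\frac4\pi\int_{Q\cap\{|y|>r_0\}}\frac{y_1y_2}{|y|^4}f\,dy .
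\]
Then $\|X^j\nabla^2\tilde\psi\|_x+r^{-1}\|X^j\nabla\tilde\psi\|_x\le C_kV$ for $r\simeq r_0$.
\end{lemma}

\begin{proof}
For $|y|\ge2|x|$, the Green function of $Q$ equals $\frac4\pi x_1x_2y_1y_2|y|^{-4}+O(|x|^4|y|^{-4})$, and it is symmetric (compare \cite{KS}). This gives $|\psi|\ls rV(0,r)$ in (i), and $|\tilde\psi|\ls r^2V(0,r)$ in (ii).

Now localize to an annulus. The part of $f$ in $B(x)$ is handled by the Schauder estimate up to the wall, and the rest by \eqref{far}. This proves the case $k=0$. Since $X_i$ preserves the boundary conditions and $\Delta X_i\psi=X_i\Delta\psi+2\p_i^2\psi$, the general case follows by induction.
\end{proof}

\begin{lemma}\label{riesz}
Let $R_1,R_2$ be the Riesz transforms. Let $f$ be even or odd in each variable, with $r\|f\|_x\le V$ and $V$ admissible. Then $r\|R_2f\|_x\ls V$.

Fix $x\in Q$, and let $v$ be a vector field with $v_1=0$ on the wall and
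\[
|\nabla v(y)|\le N\langle x,y\rangle(1+\vp_x/|\vp_y|)^{1/10}\qquad\text{on }\mathbb R^2 .
\]
Then $r\|[v\cdot\nabla,R_2]f\|_x\ls NV(x)$. If $f$ is continuous across the wall, both bounds also hold for $R_1$.
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $R_i$. Up to sign, the commutator has kernel $\nabla_y\cdot\big(K_i(x-y)(v(x)-v(y))\big)$. The contribution of $|y-x|\ge x_2/4$, and $x_2$ times its gradient in $x$, are estimated as in \eqref{far}.

Near $x$, each kernel $k$ (divided by $N$ for the commutator) satisfies
\[
|k|+|x-y||\nabla_xk|\ls|x-y|^{-2}.
\]
Each operator annihilates constants, and the integrals of $k$ over annuli about $x$ are bounded, by oddness or by the divergence theorem. Writing the operator as $\int k(x,y)(f(y)-f(x))\,dy$, the usual H\"older estimate for singular integrals applies.

Since $K_2$ is odd in the second variable and $v$ is tangent to the wall, for $i=2$ these cancellations also hold against $\operatorname{sgn}y_1$. If $f$ jumps across the wall, we therefore subtract $f(x)\operatorname{sgn}y_1$ instead of $f(x)$.
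\end{proof}

\begin{lemma}\label{transport}
Let $D_t=\p_t+u\cdot\nabla$ with $u$ tangent to both axes, and let $D_tf+\eta f=g$ in $Q\cap\{r\le r_1\}$. Let $W,\fD>0$ and $A\ge0$ be functions of $(x,t)$, with $W(y)\le3W(x)$ for $y\in B(x)$. Assume that $\eta+D_t\log W\ge\fD$ and
\[
\sup_{B(x)}|\nabla u-A(x)\operatorname{diag}(1,-1)|+|u_2/x_2+A|+\|\eta-\eta(x)\|_x\le\fD .
\]
Suppose that $\|g\|_x\le M\fD W$, and that $\|f\|_x\le MW$ for $t=0$ and for $r_1/2\le r\le r_1$. Then $\|f\|_x\le CMW$, with a numerical constant $C$. The same holds for functions defined on the wall only.
\end{lemma}

\begin{proof}
Along trajectories, $|f|/W$ cannot increase past $M$. For two trajectories $x,y$ put $\tau=|x-y|/x_2$. A linear hyperbolic flow with $A\ge0$ does not decrease $\tau$, so $(\log\tau)'\ge-\fD$ while $\tau\le1/2$. Hence $q=|f(x)-f(y)|/(\tau^{1/4}W(x))$ satisfies $q'\le-\frac34\fD q+CM\fD$. Follow the pair backwards until $t=0$, or $\tau=1/2$, or $|x|=r_1/2$. At that time $q\le CM$.
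\end{proof}

\section{A priori estimates}\label{apriori}

This section constructs the data and justifies \eqref{model}. Its main result is Proposition \ref{main}. The parameters are chosen in the order
\[
\Lambda,\quad m,\quad D,\quad 1/\delta,\quad 1/\alpha,\quad 1/r_1,\quad 1/T_0,\quad 1/r_*,
\]
each sufficiently large in terms of the preceding ones. Constants $C,c$ and those in $\ls$ may depend on $\Lambda$ and $m$. They are called \emph{absolute} if they depend on no parameter in the list. The letter $K$ denotes constants that may depend on $\Lambda,m,D,\delta,\alpha$, but not on $r_1,T_0,r_*$. We put $\beta=2/\pi$.

\subsection*{The data}
On $Q$ let $\varrho=(r+x_2)/2$ and
\[
a_0(r)=\frac{r^\alpha}{r^\alpha+r_*^\alpha},\qquad
\zeta(x)=\int_0^{x_2}a_0(\tau)\,d\tau-\alpha\int_0^{x_1}a_0\big(\varrho(\tau,x_2)\big)\,d\tau .
\]
Let $\Xi$ be a smooth function of $100\vp/(r+r_*)$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Let $\chi_0$ be a radial cut-off that equals $1$ for $r\le1/2$ and $0$ for $r\ge1$. Define $\bw_0$ by
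\[
k_0w_\theta=-\chi_0\Xi\,a_0(x_2),\qquad k_0\rho\,(w_\rho,w_z)=\nabla^\perp\big[\chi_0\big(\Xi\zeta+(1-\Xi)\zeta(x_1,0)\big)\big],
\]
with $w_\rho,w_\theta$ odd and $w_z$ even in $x_2$. Then $\nabla\cdot\bw_0=0$.

Let $\bu_0$ be the solenoidal tangent field with curl $k_0\bw_0$ and with $u_\theta=1$ on $\Sigma$. The last condition is met by adding a multiple of $e_\theta/\rho$. These data have the regularity stated in Theorem \ref{T1}, and they satisfy the assumptions of Lemma \ref{local}(iii). As $r_*$ varies they form a family as in Lemma \ref{outer}. The parity is preserved, by uniqueness.

\subsection*{The planar equations}
Let $\chi$ be a radial cut-off that equals $1$ for $r\le2$ and $0$ for $r\ge3$. On the half plane $x_1>0$ put
\[
\omega=-k_0\chi w_\theta,\qquad g=k_0\chi\rho\,(w_\rho,w_z),\qquad h=g-\nabla\Phi,
\]
where $\Phi$ is the decaying solution of $\Delta\Phi=\nabla\cdot g$ that vanishes on the wall. Thus $\nabla\cdot h=0$, and $\Delta\Phi=k_0\rho d$ for $r\le2$.

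Let $u=(u_1,u_2)$ be $(u_\rho,u_z)$, cut off between $r=3$ and $r=4$. Put $D_t=\p_t+u\cdot\nabla$, $v_i=u_i/x_i$ and $\Gamma(t)=u_\theta|_\Sigma$. Then \eqref{wdZ} gives
\begin{equation}\label{planar}
(D_t+\lambda)\omega=\Gamma h_1+f^\omega,\qquad (D_t+\lambda)h=\nabla q-\Gamma\omega\,(1,0)+f^h .
\end{equation}
Here $q=k_0\mu\chi\rho d-\Phi_t-\lambda\Phi$ vanishes on both axes, and for $r\le2$
\begin{equation}\label{rem}
\begin{aligned}
f^\omega&=(u_\theta\rho^{-2}-\Gamma)h_1+u_\theta\rho^{-2}\p_1\Phi-k_0^2Z_\theta,\\
f^h&=\rho^{-1}u_1g+\big((\Gamma-u_\theta)\omega-k_0\mu d\big)(1,0)+k_0^2\rho\,(Z_\rho,Z_z)-u\cdot\nabla\nabla\Phi .
\end{aligned}
\end{equation}

The wall values
\[
a=\omega(0,r),\quad b=h_1(0,r),\quad \mathsf c=h_2(0,r),\quad n=S\mathsf c,\quad A=-v_2(0,r)
\]
are regarded as radial functions on $Q$. A prime denotes the derivative $\p_t-AS$ along wall particles. Since $d$ and $Z_z$ vanish on the wall, for $r\le2$ we have exactly
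\begin{equation}\label{neq}
\mathsf c'=-\lambda\mathsf c,\qquad n'=(SA-\lambda)n .
\end{equation}
In particular $\bw=0$ on $\Sigma$. Initially, for $r\le1/2$, we have $a=b=a_0$ and $n=n_0:=\alpha^2a_0(1-a_0)$.

\subsection*{The weights}
When $a,b,n$ are used as weights, they are frozen at their values at $r_1$ for $r\ge r_1$. Define $\sigma(r,t)$ by
\begin{equation}\label{sigma}
\sigma'=(\alpha^{-1}-\beta a/10)\,\sigma+\alpha,\qquad \sigma|_{t=0}=\alpha .
\end{equation}
This weight will bound the logarithmic slopes of $a,b,n$. If $a>0$ and $t\le T_0$, then along each particle
\begin{equation}\label{sigint}
\sigma\le2\alpha,\qquad \int\sigma a\,dt\ls\alpha .
\end{equation}
Next let
\[
\bA(r,t)=\frac1\alpha+\log^+\frac1{\max(r,r_1)}+\int_{\min(r,r_1)}^{r_1}a\,\frac{d\tau}\tau,\qquad \bA_\infty(t)=\bA(0+,t),
\]
\[
L(t)=\log\max_{[0,t]}\bA_\infty,\qquad \ve(t)=\frac1{100}+\int_0^tL,\qquad
W_h=n+\frac{\sigma ab}{\bA},\qquad W_\omega=\frac{\sigma a^2+W_h}{\bA}.
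\]

\begin{proposition}\label{main}
As long as $t<T^*$, $t\le T_0$ and $\ve(t)\le1/50$, the solution satisfies {\rm(H0)} and, for $r\le r_1$ and $|j|\le m-1$,
\begin{gather}
a,b,n>0,\qquad |S\log a|,\,|S\log b|,\,|S\log n|\le10\sigma,\qquad |S\log\sigma|\le\sqrt\alpha,\tag{H1}\\
a\le2b,\qquad b\le\alpha\bA a,\qquad n\le2\alpha\sigma b,\qquad 1+a+\sigma b\le\alpha\sigma\bA,\tag{H2}\\
\|S^mn\|_{(0,r)}\le\delta\sigma n,\qquad \|S^mh\|_x\le\Lambda\delta\sigma b\,\vp^{-\ve},\qquad \|S^m\omega\|_x\le\Lambda^2\delta\sigma a\,\vp^{-\ve},\tag{H3}\\
r\|X^j\p_1h\|_x\le\alpha^{-1/2}W_h\vp^{-\ve},\qquad r\|X^j\p_1\omega\|_x\le\alpha^{-1/2}W_\omega\vp^{-\ve},\tag{H4}\\
\|\omega\|_x+\|X_2\omega\|_x+\|X_2h\|_x\le\alpha(\bA+L+L\ell).\tag{H5}
\end{gather}
\end{proposition}

The proof is a continuity argument. \emph{In the rest of this section we assume {\rm(H0)--(H5)} on a time interval, and we improve each of them.}

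We write $f=O(W)$ if, on all of $Q$,
\[
\|f\|_x\le CW\big(1+K\min(r,1)^{1/1000}\big)\vp^{-\ve}.
\]
We write $O_0$ if the factor $\vp^{-\ve}$ can be omitted, $O^*$ if $C$ is absolute, and $o$ if $C\to0$ as $\alpha\to0$ with $\Lambda,m,D,\delta$ fixed. Only finitely many constants $K$ occur, and we choose $r_1$ so that $Kr_1^{1/1000}\le1$ and $\log(1/r_1)\gg K$ for all of them. So the factor containing $K$ plays no role for $r\le r_1$. Every term in a product estimate below has at most one factor that is not of type $O_0$.

By (H1) and (H2), the radial weights satisfy $|S\log W|\ls\sqrt\alpha$. Hence they are admissible after multiplication by $\vp^{-\ve}$, with absolute constants. We shall also need
\begin{gather*}
\fm=\min\{\alpha\sigma\bA\vp^{-\ve},\ \alpha(\bA+L+L\ell)\},\qquad \fM=\bA+\fm/\alpha,\qquad \fd=\bA x_1^2/r^2+L\ell,\\
V_0=\sigma(n+ab/\bA),\qquad V_1=\delta\sigma(n+\Lambda ab/\bA).
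\end{gather*}
A further factor $\fm$ or $\fM$ preserves admissibility. By (H2),
\begin{equation}\label{comp}
\begin{gathered}
W_h\ls\alpha\sigma b,\qquad W_\omega\ls\alpha\sigma a,\qquad W_\omega+\sigma W_h\ls V_0\le W_h,\qquad 1+a\ls\fm,\\
\fm\ls\alpha\sigma\bA\ \text{ if }\ell\le1,\qquad \fm\ls\alpha\fd\ \text{ if }\ell\ge1,\qquad \fM\ls\bA+L\ell .
\end{gathered}
\end{equation}
A function is \emph{negligible} if $\|f\|_x\le K\min(r,1)^{1/3}\vp^{-\ve}$. All weights other than multiples of $n$ alone are at least $\min(r,1)^{1/10}/K$. So a negligible function is $o(W)$ for each of them.

The normal derivative of $h$ will be compared with an explicit field. Put
\begin{equation}\label{edef}
H=\nabla^\perp\log\varrho=\Big(\frac1r,\,-\frac{x_1}{r(r+x_2)}\Big),\qquad e=\p_1h+n(\varrho)H=\nabla^\perp\big(\mathsf c(\varrho)-h_2\big).
\end{equation}

\begin{lemma}\label{start}
We have $\frac12\le\Gamma\le2$, and $a,b=1+o(1)$ for $r_1^2\le r\le r_1$. On the set $\{t=0\}\cup\{r\ge r_1^2\}$, for $|j|\le m-1$,
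\[
S^m\omega=o(\sigma a),\quad S^mh=o(\sigma b),\quad rX^j\p_1\omega=o(W_\omega),\quad rX^je=o(V_0),\quad X^j(\omega,h)=O_0(1).
\]
On the part of this set where $r\le r_1$, we also have $S^mn=o(\sigma n)$, and the logarithmic slopes of $a,b,n$ are at most $2\alpha$.
\end{lemma}

\begin{proof}
Let $t=0$. Where $\Xi=\chi_0=1$ we have $\p_1\omega=0$ and $e=0$, and the other bounds follow from $|S^ia_0|\ls\alpha^ia_0$. Where $\Xi\neq1$, all the functions listed are $O_0(a_0)$ and $\vp\le r+r_*$. The weights are at least $a_0/(K\log(4/(r+r_*)))$, so the factor $\vp^{-\ve}$ gives the claim for small $r$. The factor containing $K$ covers the remaining $r$.

Next choose $r_*$ so small that $1-a_0\le r_1^4$ for $r\ge r_1^5$. For $r\ge r_1^2$, Lemma \ref{outer} shows that $\omega$ and $g$ stay as close to their initial values as we wish. The functions $X^j\Phi$, $|j|\le m$, are bounded by $K$ in $C^{2,1/2}$, and their gradients vanish at $0$ by parity. So the contribution of $\Phi$ is negligible. Finally, $e^{\lambda t}\mathsf c$ is its initial value composed with a map that is smoothly close to the identity in this region. This gives the claims on $n$.
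\end{proof}

Thus the bounds on $\omega$ and $h$ in (H3)--(H5), as well as (H2) and \eqref{comp}, extend to $r\ge r_1$ with the factor containing $K$. In that region the function $n$ and its $S$-derivatives are negligible.

We now estimate the conormal derivatives and the velocity.

\begin{lemma}\label{basic}
For $f=a,b,n$, $r\le r_1$ and $1\le i\le m$ we have $S^if=O_0(\sigma f)$ and $|S^2\log f|\ls\delta^{1/m}\sigma$. For $1\le|j|\le m$,
\begin{equation}\label{bulk}
\omega-a,\ X^j\omega=O(\sigma a),\qquad h-(b,\mathsf c),\ X^jh=O(\sigma b),\qquad \omega,\ X_2\omega,\ X_2h=O_0(\fm).
\end{equation}
For $r\le r_1$ we have $A\simeq\bA$ with absolute constants. Moreover:
\begin{itemize}
\item[(a)] $v_1-A$, $v_2+A$, $X_kv_i$ and $r\p_1v_2$ are $O_0^*(a)$, and $\p_2u_1$ is both $O^*(a)$ and $O_0(\fm)$.
\item[(b)] $X^jv_1=O_0(a)$ for $1\le|j|\le m$. For $1\le|j|\le m-1$, $X^jv_2=O_0(a)$ and $X^j\p_2u_1=O(a)$.
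\item[(c)] $X^j(r\p_1v_2)$ is $O_0(a)$ for $|j|\le m-2$, and is $O_0(a)+O(\alpha^{-1/2}W_\omega)$ for $|j|=m-1$.
\item[(d)] $Sv_1+\beta a$ and $Sv_2-\beta a$ are $O_0(\sigma a)$. In the bounds for $S^iv_1,S^iv_2$ with $i\ge2$, and for $S^i(r\p_1v_2)$ with $i\ge1$, one may replace $a$ by $\sigma a$. Also $S^mv_2=O(\sigma a)$ and $S^{m+1}A=O_0^*(\Lambda^2\delta\sigma a)$.
\item[(e)] In the cone, $X_2v_i$ and $X_2^2v_i$ are $O_0(\vp^{1/3}a)$.
\end{itemize}
\end{lemma}

\begin{proof}
The wall bounds follow by interpolating between (H1) and (H3) on intervals of lengths $1$ and $\delta^{-1/(m-1)}$ in $\log r$.

Derivatives containing $X_1$ are $o(\sigma a)$ for $\omega$ and $o(\sigma b)$ for $h$, by (H4) and \eqref{comp}. So it remains to consider powers of $S$. The power $S^m$ is covered by (H3). For $i<m$ we integrate $\p_1S^i\omega$ and $\p_1S^ih$ from the wall. Here we use that, for a radial weight $W$,
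\[
W(x_2)+\int_0^{x_1}\frac{W\vp^{-\ve}}r\,dx_1\ls W(r)\vp^{-\ve}.
\]
The last bound in \eqref{bulk} follows from the first two, (H2) and (H5).

For the velocity, write $(u_\rho,u_z)=\nabla^\perp\Psi-(0,\Psi/\rho)$ with $\Psi=0$ on $\p G$. Then
\[
-\Delta\Psi=\omega-Z_\theta/(\nu+\kappa)+\p_1(\Psi/\rho)\qquad(r\le2).
\]
The $X^j$-derivatives of the last two terms are bounded by $K$ in $C^{1/2}$ for $|j|\le m$, by Lemma \ref{outer}. Hence $u=\nabla^\perp\psi+u^e$, where $-\Delta\psi=\omega$ in $Q$ and $\|X^j\nabla u^e\|_{C^{1/2}}\le K$. By parity, $\nabla u^e(0)$ is a multiple of $\operatorname{diag}(1,-1)$. This part changes $A$ by at most $K$ and cancels in (a). The rest of $u^e$ contributes at most $Kr^{1/2}$ in (a)--(d) and $Kx_2^{1/2}$ in (e).

Apply Lemma \ref{dir}(ii) to $\psi$. Since $\omega=a+O(\sigma a)$, we get $A\simeq\bA$. Writing $v_i$ as the mean of $\p_iu_i$ in the variable $x_i$, we get (a)--(c) outside the cone, and we get the bounds $O(a)$ on $X^j\p_2u_1$. As $\vp^{-\ve}$ is integrable in $x_2$, we also have $X^j\nabla\tilde\psi=O_0(ra)$ for $|j|\le m$. This handles $v_1$.

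In the cone, split $\p_1\tilde\psi=\psi_1+\psi_2$. Here $\psi_1$ is the Dirichlet solution with source $\p_1\omega$, and $\psi_2$ is harmonic and vanishes at $x_2=0$. By Lemma \ref{dir}(i), (H4) and reflection,
\[
rX^j\nabla^2\p_1\tilde\psi=O(\alpha^{-1/2}W_\omega)+O_0(a),\qquad |j|\le m-1 .
\]
Averaging in $x_2$ gives the second part of (c). Integrating in $x_2$ gives $X^j\nabla\p_1\tilde\psi=O_0(a)$. This yields the rest of (a)--(c) and (e), because $r\p_1=(r/x_1)X_1$ and $\p_2^2\psi=-\omega-\p_1^2\psi$.

Finally, $(S-2)^i\psi$ has source $S^i\omega$, and its velocity divided by $x_k$ is the corresponding part of $S^iv_k$. For this source, $M(r)$ is $-\frac4\pi$ times the integral of $y_1y_2|y|^{-2}S^{i-1}\omega$ with respect to the polar angle on $|y|=r$. It equals $-\beta a+O(\sigma a)$ for $i=1$, and is $O(\sigma a)$ for $i\ge2$. The same arguments now give (d). For $S^{m+1}A$ we use (H3) and Lemma \ref{dir}(ii) with $k=0$; the additional $S$ removes the constant $M(r_0)$.
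\end{proof}

\begin{lemma}\label{press}
The functions $X^jf^\omega$ and $X^jf^h$ are negligible for $|j|\le m$. For $|j|\le m-1$, so are $rX^j\p_1f^\omega$, $rX^j\p_1f^h$ and $rX^j\nabla\cdot f^h$, and
\begin{equation}\label{tilt}
\begin{aligned}
X^j(r\p_1v_2\,X_2\omega)&=O(\sigma a^2+\alpha^{-1/2}\fm W_\omega),\\
X^j(r\p_1v_2\,X_2h)&=O(\sigma ab+\alpha^{-1/2}\fm W_\omega),\\
S^{m-1}(r\p_1v_2\,X_2h)&=O^*(\Lambda\delta\sigma ab)+O(\alpha^{-1/2}\fm W_\omega),
\end{aligned}
\end{equation}
\begin{equation}\label{qeq}
\Delta q=2A\,\p_1h_1+\p_1v_2\,X_2h_1+J,\qquad rX^jJ=O(\alpha^{-1/2}\fm W_h).
\end{equation}
\end{lemma}

\begin{proof}
The expressions \eqref{rem} are affine in $(\omega,h)$. The $X^j$-derivatives of their coefficients are bounded by $K$ in $C^{1/2}$ and vanish at $0$. With \eqref{bulk} this proves the first claim. It also proves the claim on $\p_1f^\omega,\p_1f^h$ in the cone.

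Near the wall, the $X^j$-derivatives of the nonlinear sources in \eqref{wdZ} are at most $Kr^{-11/10}$ for $|j|\le m-1$, apart from drift terms with bounded coefficients. The local parabolic estimate on cylinders of size $r\times r^2$ gives $r\|\nabla X^j(d,\bZ)\|_x\le Kr^{1/2}$. Schauder's estimate gives the same bound for $r\nabla X^j\bu$ and $r^2\nabla^3X^j\Phi$. This proves the claim on $\p_1f^\omega,\p_1f^h$ there.

For $\nabla\cdot f^h$ we use
\[
\nabla\cdot\big(\rho(Z_\rho,Z_z)\big)=-2\kappa\rho d,\qquad
\nabla\cdot(u\cdot\nabla\nabla\Phi)=\nabla u:\nabla^2\Phi+\textstyle\sum_i v_iX_i\Delta\Phi .
\]
We also use $X^jh_2=O_0(1+b)$ for $|j|\le m-1$, which follows by integrating $\p_2h_2=-\p_1h_1$. The cut-off terms in $r\ge2$ are covered by Lemma \ref{outer}.

In \eqref{tilt}, when $m-1$ derivatives fall on $r\p_1v_2$, we pair the last term in Lemma \ref{basic}(c) with $X_2\omega,X_2h=O_0(\fm)$. Every other term has a velocity factor $O_0(a)$. In the third line this factor is $O_0(\sigma a)$ unless all derivatives fall on $h$. In that case
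\[
X_2S^{m-1}h=S^mh-X_1S^{m-1}h=O^*(\Lambda\delta\sigma b).
\]

The divergence of \eqref{planar} gives \eqref{qeq} with
\[
J=(\p_1u_1-\p_2u_2-2A)\p_1h_1+\p_2u_1\,\p_1h_2+\Gamma\p_1\omega-\nabla\cdot f^h .
\]
In the first term use $\p_2u_2=-\p_1u_1-u_1/\rho$ and $\p_1u_1=v_1+X_1v_1$. In the second, use $\p_2u_1=O_0(\fm)$ if all derivatives fall on $\p_1h_2$. Otherwise use $rX^j\p_1h_2=O_0(\alpha^{-1/2}W_h)$ for $|j|\le m-2$, which again follows from $\p_2h_2=-\p_1h_1$.
\end{proof}

We record how the weights move for $r\le r_1$. On the wall, \eqref{planar}, \eqref{neq} and Lemma \ref{basic}(d) give
\begin{equation}\label{an}
a'=\Gamma b\,(1+O(\sigma))-\lambda a,\qquad n'=(SA-\lambda)n,\qquad SA=-\beta a\,(1+O(\sigma)).
\end{equation}
By \eqref{qeq}, (H4) and Lemma \ref{dir}(i), we have $|b'|=o(\bA b)$. Also
\[
\bA'=\int_r^{r_1}(a'-aSA)\,\frac{d\tau}{\tau}+(aA)(r_1),\qquad\text{so}\qquad -C\bA\le\bA'\ls\alpha\bA^2 .
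\]
Hence $W'/W\ge-o(\bA)$ for $W=W_h,W_\omega,V_0,V_1$.

By Lemma \ref{basic}(a),
\[
D_t\log r=-A+2Ax_1^2/r^2+O_0^*(a),\qquad D_t\ell=(v_1-v_2)x_1^2/r^2 .
\]
Therefore every radial weight satisfies, with absolute constants,
\begin{equation}\label{move}
D_t\log(W\vp^{-\ve})\ge W'/W-Ca+c\,\fd .
\end{equation}
For the four weights just listed it follows that
\begin{equation}\label{flush}
A+D_t\log(W\vp^{-\ve}/r)\ge2Ax_2^2/r^2+c\,\fd-o(\bA)\ge c\,(\bA+L\ell).
\end{equation}

The next lemma contains the first of the two observations from the introduction. It improves (H4).

\begin{lemma}\label{fast}
For $|j|\le m-1$,
\[
re=O(V_0),\qquad S^{m-1}(re)=O^*(V_1),\qquad rX^j\p_1h=O(W_h),\qquad rX^j\p_1\omega=O(W_\omega).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $e$.} A direct computation gives
\[
(X_1-X_2+1)H=2\nabla(x_1/r).
\]
Hence $(D_t+A)(n(\varrho)H)=\nabla\big(2An\,(x_1/r-1)\big)+R$, where
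\begin{align*}
R={}&(\p_tn)(\varrho)H+(u\cdot\nabla\log\varrho)(Sn)(\varrho)H+n(\varrho)\big((v_1-A)X_1+(v_2+A)X_2\big)H\\
&+2A\big(n(\varrho)-n(r)\big)\nabla(x_1/r)-2(x_1/r-1)\nabla(An).
\end{align*}
Recall that $\p_tn=S(An)-\lambda n$ and $1+a\le\alpha\sigma\bA$. Each term of $R$ therefore contains either a derivative or difference of $n$, or a factor $O_0(1+a)$. So $X^j(rR)=O(\sigma\bA n)$ and $S^{m-1}(rR)=O^*(\delta\sigma\bA n)$, up to negligible terms.

Adding the derivative of \eqref{planar} with respect to $x_1$, we find
\begin{equation}\label{eeq}
(D_t+A)e=\nabla\Pi+F,\qquad \Pi=\p_1q+2An\,(x_1/r-1),
\end{equation}
\[
F=R-\p_1v_2\,X_2h+(A-\p_1u_1-\lambda)\p_1h-\Gamma\p_1\omega\,(1,0)+\p_1f^h .
\]
The function $\Pi$ vanishes at $x_2=0$. By \eqref{comp}, $(1+a)\alpha^{-1/2}W_h$ and $\alpha^{-1/2}\fm W_\omega$ are $o(\fM V_0)$. Thus Lemma \ref{press} gives
\begin{equation}\label{Fest}
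X^j(rF)=O(\fM V_0),\qquad S^{m-1}(rF)=O^*(\fM V_1),\qquad r[X^j,D_t+A]e=o(\fM V_0).
\end{equation}

\emph{Step 2: removing the pressure.} Let $V\in\{V_0,V_1,W_h\}$. Let $E=\nabla^\perp Y(\mathsf c(\varrho)-h_2)$, where $Y$ is $X^j$ or $S^{m-1}$. We claim that
\begin{equation}\label{claim}
(D_t+A)E=\nabla\tilde\Pi+\tilde F,\quad \tilde\Pi|_{x_2=0}=0,\quad r\tilde F=O(\fM V)\qquad\Longrightarrow\qquad rE=O(V),
\end{equation}
and that the same holds with $O^*$ on both sides.

Extend $E$ to $\mathbb R^2$ with $E_1$ odd and $E_2$ even in both variables. As $E_1=0$ on the wall, the extension is solenoidal and continuous across the wall. The extension of $\nabla\tilde\Pi$ is a gradient. Put
\[
\Theta=R^\perp\cdot E=R_2E_1-R_1E_2,\qquad\text{so that}\qquad E=(-R_2\Theta,\,R_1\Theta).
\]
For solenoidal $E$ we have
\begin{equation}\label{cancel}
R^\perp\cdot(X_1-X_2)E=(X_1-X_2)\Theta .
\end{equation}
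Indeed, $\widehat E$ is a multiple of the unit vector $\xi^\perp/|\xi|$. The operator $X_1-X_2$ acts as a vector field in $\xi$, and the derivative of a unit vector is orthogonal to it.

Fix $x$ with $r\le r_1$. Put $A_0=A(r)$ and $v(y)=u(y)-A_0(y_1,-y_2)$. Since $R^\perp$ annihilates gradients, \eqref{cancel} gives
\[
(D_t+A)\Theta=(A-A_0)\Theta+[v\cdot\nabla,R^\perp]\cdot E+R^\perp\cdot\big(\tilde F+(A_0-A)E\big).
\]
Let $N$ be the best constant in $rE=O(V)$ on our time interval. It is finite by (H4). By Lemma \ref{basic}, the field $v$ satisfies the hypothesis of Lemma \ref{riesz} with constant $C\fm(x)$. Note that $R_1$ acts only on functions that are continuous across the wall. So the right side has norm at most $(C+o(N))\,\fM V\vp^{-\ve}/r$ at $x$.

By Lemma \ref{start}, $r\Theta=o((1+N)V)$ for $t=0$ and for $r\ge r_1/2$. Here the region $r\le r_1^2$ contributes to $r\ge r_1/2$ only with a factor $r_1^{1/2}$. Now apply Lemma \ref{transport} with $\fD=c(\bA+L\ell)$, using \eqref{flush}. We get $r\|\Theta\|_x\le(C+o(N))V\vp^{-\ve}$ for $r\le r_1$. Lemma \ref{riesz} then gives $N\le C+o(N)$, which proves \eqref{claim}.

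\emph{Step 3: conclusion.} Apply \eqref{claim} to $e$ with $V=V_0$. The operator $(S+1)^{m-1}$ maps gradients to gradients, so \eqref{claim} also applies to $(S+1)^{m-1}e$ with $V=V_1$. By \eqref{Fest}, this proves the first two bounds.

For $Y=X^j$ we have
\[
E=\big(X_1^{j_1}(X_2+1)^{j_2}e_1,\ (X_1+1)^{j_1}X_2^{j_2}e_2\big).
\]
The same diagonal operator maps $\nabla\Pi$ to $\nabla X^j\Pi$ plus components of $X^k\nabla\Pi$ with $|k|<|j|$. Assume that the third bound is known for these $k$. Then \eqref{qeq}, \eqref{tilt} and Lemma \ref{dir}(i) give $rX^k\nabla\Pi=O(\fM W_h)$. So \eqref{claim} with $V=W_h$ proves the third bound by induction.

Finally,
\[
(D_t+A)\p_1\omega=-\p_1v_2\,X_2\omega+\Gamma\p_1h_1+(A-\p_1u_1-\lambda)\p_1\omega+\p_1f^\omega .
\]
Since $\sigma a^2+W_h=\bA W_\omega$, it follows that $r(D_t+A)X^j\p_1\omega=O(\fM W_\omega)$. Lemma \ref{transport} and \eqref{flush} give the last bound.
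\end{proof}

We can now identify the pressure.

\begin{lemma}\label{qlem}
On the wall, for $r\le r_1$,
\begin{equation}\label{beq}
b'=2An\,(1+O(\sigma))+O(\sigma ab)-\Gamma a-\lambda b .
\end{equation}
Moreover $X_2^i\nabla q=O_0(\bA n+\sigma ab)$ for $i\le2$, and
\begin{equation}\label{qtop}
S^m\nabla q=O^*\big(\delta\sigma(\bA n+\Lambda ab)\big)+O(\alpha^{-1/2}\fm W_h).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{edef}, $r\p_1h_1=re_1-n(\varrho)$. So Lemmas \ref{press} and \ref{fast} give
\begin{align*}
r\Delta q&=-2An(\varrho)+O(\bA V_0)+O(\alpha^{-1/2}\fm W_h),\\
r\Delta(S-1)^{m-1}q&=-2A\,(S^{m-1}n)(\varrho)+O^*(\bA V_1)+O(\alpha^{-1/2}\fm W_h).
\end{align*}
Fix $x$, and replace the first term on each right side by its value at $(0,|x|)$. The errors at $y$ are $O(\bA V_0(x)\langle x,y\rangle)$ and $O^*(\bA V_1(x)\langle x,y\rangle)$ respectively.

The function $q_0=r-x_1-x_2$ vanishes on both axes and satisfies $r\Delta q_0=1$. Also $\p_1q_0=-1$ on the wall, and $S\nabla q_0=0$. Subtract the appropriate multiple of $q_0$ and apply Lemma \ref{dir}(i). The first equation gives $\p_1q=2An+O(\bA V_0)$ on the wall, and hence \eqref{beq}. The second gives \eqref{qtop}, because $S^m\nabla q=S\nabla(S-1)^{m-1}q$.

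Lemma \ref{dir}(i) also gives $rX^j\nabla^2q=O(\fM W_h)$. Since $\fM\ls\bA\vp^{-\ve}$, integration in $x_2$ gives the remaining bound.
\end{proof}

The second observation from the introduction improves (H3).

\begin{lemma}\label{slow}
The bounds {\rm(H3)} hold with an additional factor $1/2$.
\end{lemma}

\begin{proof}
We have
\[
S^mD_tf=D_tS^mf+\sum_{i=1}^m\binom mi\sum_{k=1}^2(S^iv_k)X_kS^{m-i}f .
\]
Let $(f,\bar f)$ be $(\omega,a)$ or $(h,b)$. By Lemma \ref{basic}(d), the term $i=1$ equals
\[
m\beta a\,(S-2X_1)S^{m-1}f+O(\sigma^2a\bar f),
\]
and $X_1S^{m-1}f=o(\sigma\bar f)$. The other terms are $O(\sigma^2a\bar f)$, except $(S^mv_2)X_2f$ in the region $\ell\ge1$. There this term is $O(\sigma a\fm)=o(\sigma\bar f\fd)$. Hence, for $r\le r_1$,
\begin{align*}
(D_t+m\beta a+\lambda)S^m\omega&=\Gamma S^mh_1+o\big(\sigma a(a+\fd)\big),\\
(D_t+m\beta a+\lambda)S^mh&=S^m\nabla q-\Gamma S^m\omega\,(1,0)+o\big(\sigma b(a+\fd)\big),\\
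(S^mn)'+\big(\lambda-(m+1)SA\big)S^mn&=nS^{m+1}A+O(\sigma^2an).
\end{align*}

Apply Lemma \ref{transport}, taking for $W$ the right sides in (H3). By \eqref{sigma}, \eqref{an}, \eqref{move} and \eqref{beq}, we may take for $\fD$ a small absolute multiple of
\[
ma+\alpha^{-1}+b/a+\fd,\qquad ma+\alpha^{-1}+\bA n/b+\fd,\qquad ma,
\]
respectively. The hypothesis on $\nabla u$ holds by Lemma \ref{basic}(a) and \eqref{comp}, since $m$ is large.

The last term in \eqref{qtop} is $o(\sigma(\bA n+ab+b\fd))$. So by (H3), \eqref{qtop} and Lemma \ref{start}, the three values of $M$ are at most
\[
\frac C\Lambda+o(1),\qquad \frac C\Lambda+\frac Cm+o(1),\qquad \frac{C\Lambda^2}m+o(1),
\]
with $C$ absolute. Choose $\Lambda$ large and then $m\gg\Lambda^2$.
\end{proof}

We turn to the dynamics on the wall.

\begin{lemma}\label{slope}
The logarithmic slopes of $a,b,n$ are at most $5\sigma$, and $|S\log\sigma|\ls\alpha$.
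\end{lemma}

\begin{proof}
Let $s=\log(1/r)$. For $f=n,b,a$, in this order, define $\xi_1,\xi_2,\xi_3$ as
\[
\big(\log f(s+D)-\log f(s)\big)/(D\sigma).
\]
We require $D^2\delta^{1/m}\le1$. Then Lemma \ref{basic} gives $\p_s\log f=\sigma(\xi_i+O(1/D))$ on $[s,s+D]$. Also $A(s+D)-A(s)=\beta aD(1+o(1))$. Taking differences in \eqref{an} and \eqref{beq}, and using \eqref{sigma}, we obtain
\begin{align*}
\xi_1'&=-\beta a\big(0.9\xi_1+\xi_3+O(\tfrac1D)\big)-\eta\xi_1,\\
\xi_2'&=\frac{2An}b\big(\xi_1-\xi_2+O(\tfrac1D)\big)-\beta a\big(0.9\xi_2+O(\tfrac1D)\big)-\eta\xi_2+O(1),\\
\xi_3'&=\frac{\Gamma b}a\big(\xi_2-\xi_3+O(\tfrac1D)\big)-\beta a\big(0.9\xi_3+O(\tfrac1D)\big)-\eta\xi_3,
\end{align*}
where $\eta=\alpha^{-1}+\alpha/\sigma$. The implicit constants do not depend on $D$. Consider the norm
\[
|\xi|_*=\max\Big\{|\xi_1|,\ \frac{|\xi_2|}{1.05},\ \frac{|\xi_3|}{1.1},\ \frac{|\xi_1-\xi_2|}{1.5},\ \frac{|\xi_1-\xi_3|}{1.55}\Big\}.
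\]
Up to a change of sign, the faces of its unit ball have the following properties:
\[
\begin{array}{ll}
\xi_1=1: & 0.9\xi_1+\xi_3\ge0.35,\\
\xi_2=1.05: & \xi_1-\xi_2\le-0.05,\\
\xi_3=1.1: & \xi_2-\xi_3\le-0.05,\\
\xi_1-\xi_2=1.5: & 0.9(\xi_1-\xi_2)+\xi_3\ge0.25,\\
\xi_1-\xi_3=1.55:\quad & 0.9(\xi_1-\xi_3)+\xi_3\ge0.25,\quad \xi_2-\xi_3\ge0.05 .
\end{array}
\]
So for large $D$ the flow points inwards on $|\xi|_*=4$, whatever the sizes of the positive coefficients $An/b$, $b/a$ and $a$. The term $O(1)$ is absorbed by $\eta$. By Lemma \ref{start}, $|\xi|_*<4$ at $t=0$ and at $r=r_1$. Hence $|\xi|_*\le4$, which gives the first claim.

Since $SA\le0$, the distance in $s$ between two particles in $r\le r_1$ increases with time. Therefore the derivative of $\int_\tau^ta\,dt$ with respect to the final position $s$ is $O(\int\sigma a\,dt)=O(\alpha)$. Duhamel's formula for \eqref{sigma} gives the second claim.
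\end{proof}

\begin{lemma}\label{wall}
Follow a wall particle from the time at which it enters $\{r\le r_1\}$, which is $0$ if it starts there. Denote the values at that time by $a_e,b_e,n_e$, and put $y=\beta\int a\,dt$. Then
\begin{equation}\label{int}
n\simeq n_ee^{-y},\qquad b\simeq b_e+\int\bA n\,dt,\qquad a\simeq a_e+\int b\,dt,
\end{equation}
and the element $ds$ is stretched by a factor $\simeq e^y$. Moreover
\begin{equation}\label{size}
b\ls1+\alpha^{4/3}\bA^{2/3},\qquad a^2\ls1+b\log\bA .
\end{equation}
If $\max(a,b)\ge3$ at time $t$, then along the particle
\begin{equation}\label{grow}
\bA(t+\tau)\gtrsim\big(a(t)+b(t)\tau\big)\exp\big(c\,a(t)\tau+c\,b(t)\tau^2\big).
\end{equation}
The inequalities {\rm(H2)} hold with an additional factor $3/4$ on the right.
\end{lemma}

\begin{proof}
Integrate \eqref{an} and \eqref{beq}. By \eqref{sigint}, the error terms contribute factors $1+O(\alpha)$. This proves \eqref{int} and the claim on $ds$. In particular $a$ and $b$ increase along particles up to such a factor, and so does $\bA$.

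Let $B=(\alpha^2\bA(t))^{2/3}$, and recall that $n_e\le\alpha^2$. If $b$ first reaches $B$ at a time $t_1<t$, then $y(\tau)\gtrsim B(\tau-t_1)^2$ for $\tau\ge t_1$. So
\[
b(t)\ls1+B+\alpha^2\bA(t)B^{-1/2}\ls1+B .
\]
This is the first bound in \eqref{size}.

If $\max(a,b)\ge3$, then $r\le r_1^2$. The particles in $[r,2r]$ have comparable values of $a$ and $b$, by (H1). Applying \eqref{int} to them gives \eqref{grow}.

If $a(t)$ is large, then by \eqref{int} $a\simeq a(t)$ during the preceding time interval of length $c\,a(t)/b(t)$. Now \eqref{grow} gives $\log\bA\gtrsim a^2/b$, which is the second bound in \eqref{size}.

It remains to improve (H2). Since $a_e=(1+o(1))b_e$ and $T_0$ is small, $a\le(1+o(1))b$. Next,
\[
\Big(\log\frac ba\Big)'\le C(1+\alpha^2\bA)-\frac b{4a},\qquad \Big(\log\frac n{\sigma b}\Big)'\le-0.9\beta a-\frac1\alpha+C(1+\sigma a)<0 .
\]
So $b/a\ls1+\alpha^2\bA$ and $n\le(1+o(1))\alpha\sigma b$. Finally, \eqref{sigma} gives $\sigma\gtrsim\alpha/(1+a)$. By \eqref{size} and $\bA\ge\log(1/r_1)$, we have $(1+a)^2+b\le\alpha^3\bA$. This improves the last inequality in (H2).
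\end{proof}

Particles that pass close to $\Sigma$ leave along the line $x_2=0$ and carry large values with them. The last lemma controls this thin layer.

\begin{lemma}\label{thin}
The bound {\rm(H5)} holds with $\alpha$ replaced by $C\alpha^{4/3}$.
\end{lemma}

\begin{proof}
Outside the cone this follows from \eqref{bulk} and \eqref{size}, and for $r\ge r_1^2$ from Lemma \ref{start}. In the rest of the cone let $Y=\sum_{i\le2}|X_2^i(\omega,h)|$. Since $x_2\p_1=(x_2/x_1)X_1$, \eqref{bulk} shows that the left side of (H5) is at most $C(b+\sup_{B(x)}Y)$.

Apply $X_2^i$ to \eqref{planar}. We use Lemma \ref{basic}(e) for the commutators, Lemma \ref{qlem} for the pressure, and the affine form of \eqref{rem} for the remainders. With $n\ls\alpha^2$ and \eqref{size}, this gives
\[
D_tY\ls Y+1+\bA n+\sigma ab\ls Y+\alpha^2L\bA .
\]
Follow the trajectory back to $t=0$ or to its entry into the cone, and let $\bA_*$ be the value of $\bA$ there. At that point $Y\ls1+\alpha^{4/3}\bA_*^{2/3}$. Since $D_t\ell\simeq\bA$ in the cone and $L$ is nondecreasing,
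\[
Y\ls1+\alpha^{4/3}\bA_*^{2/3}+\alpha^2L\ell .
\]
Along the same trajectory, $D_t\bA\ge-C(1+a)\bA\ge-CL\bA^{4/3}$ by \eqref{size}. Thus $D_t\bA^{2/3}\ge-CL\,D_t\ell$, and so $\bA_*^{2/3}\ls\bA+L\ell$. The claim follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}]
The hypotheses hold with a margin at $t=0$, by the computation in Lemma \ref{start}. The quotients that they bound are continuous in time, uniformly in $x$, by Lemma \ref{local}(iii). On compact time intervals $a,b,n$ stay comparable to $r^\alpha$, by \eqref{int}.

Lemmas \ref{slope}, \ref{wall}, \ref{slow}, \ref{fast} and \ref{thin} improve (H1), (H2), (H3), (H4) and (H5), respectively. Finally, \eqref{bulk} gives $|X^j\bw|\ls r^{-1/100}\vp^{-\ve}$ for $r\le r_1$. Since $32\ve<1$, the left side of (H0) is $O(r_1^{1/20})$. The continuity argument closes.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof}

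Lemma \ref{local} gives existence and uniqueness for the data of Section \ref{apriori}. Let $[0,T_1)$ be the maximal interval on which $t<T^*$, $t<T_0$ and $\ve(t)<1/50$. All estimates of Section \ref{apriori} hold on it. We show that it ends before either of the last two restrictions is reached.

\begin{proof}[\bf Finite lifespan]
Put $L_0=L(0)$. This number tends to infinity as $r_*\to0$, while the constants below do not depend on $r_*$. Define
\[
L_k=2^kL_0,\qquad \tau_k=4^{-k}L_0^{-2},\qquad P(t)=1+\frac12\int_0^t(t-\tau)^2\bA_\infty(\tau)\,d\tau .
\]
Let $t_k$ be the first time at which $\log\bA_\infty=L_k$, and put $t_{-1}=t_0=0$. We claim that
\begin{equation}\label{step}
t_k+\tau_k<T_1\qquad\Longrightarrow\qquad t_{k+1}\le t_k+\tau_k .
\end{equation}

Assume this for smaller indices. Then $I=[t_{k-1},t_k+\tau_k/2]$ has length at most $5\tau_k$. At its left end, $P\le e^{L_k/2}$. Since $\bA_\infty$ increases up to a constant factor, at its right end
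\[
P\ge c\,\tau_k^3e^{L_k}\ge e^{3L_k/4}.
\]
Hence there is $\bar t\in I$ with
\[
P(\bar t)\ge e^{L_k/2},\qquad \frac{\dot P(\bar t)}{P(\bar t)}\ge\frac{L_k}{20\tau_k}.
\]

Choose the wall particle that starts in $r\le r_*$ with $n_0=1/P(\bar t)$. It exists because $n_0$ increases from $0$ to $\alpha^2/4$ on $(0,r_*]$. By \eqref{int}, this particle and all those closer to $\Sigma$ satisfy $y\ls1+n_0P\ls1$ on $[0,\bar t]$. So the closer particles contribute to $\bA_\infty$ at most
\[
C\alpha^{-1}(1+n_0\dot P)\ls\alpha^{-1}+\alpha\bA_\infty .
\]
Therefore $\bA\ge\bA_\infty/2$ on the chosen particle during $[0,\bar t]$. Now \eqref{int} gives
\[
a(\bar t)\gtrsim n_0\dot P(\bar t)\gtrsim L_k/\tau_k .
\]
As in Lemma \ref{wall}, $a\simeq a(\bar t)$ during the preceding time interval of length $c\,a(\bar t)/b(\bar t)$. Since $y\ls1$, this forces
\[
b(\bar t)\gtrsim a(\bar t)^2\gtrsim L_k^2/\tau_k^2 .
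\]
At least a time $\tau_k/2$ remains before $t_k+\tau_k$. Thus \eqref{grow} yields
\[
\log\bA_\infty(t_k+\tau_k)\ge cL_k^2>L_{k+1},
\]
which proves \eqref{step}.

The function $\bA_\infty$ is bounded on compact subsets of $[0,T^*)$. So \eqref{step} implies
\[
T_1\le\sum_k\tau_k\le2L_0^{-2},\qquad \int_0^{T_1}L\,dt\le\sum_kL_{k+1}\tau_k\le4L_0^{-1}.
\]
For small $r_*$, the first bound is less than $\min(T,T_0)$ and the second is less than $1/100$. By the definition of $T_1$, it follows that $T^*=T_1<T$.
\end{proof}

\begin{proof}[\bf Behaviour at the singular time]
We have shown that (H0) holds on $[0,T^*)$ and that $T^*<T_0$. By Lemma \ref{outer}, $\bu$ is bounded in $W^{1,32}$ and $\bZ$ is bounded in $C^{1/2}$ on this interval. By Lemma \ref{local}(ii), $\bw$ is unbounded as $t\uparrow T^*$. So is $\nabla\times\bu=(2\kappa\bw+\bZ)/(\nu+\kappa)$. This proves Theorem \ref{T1}.
\end{proof}

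\end{document}
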